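\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\newtheorem{theor}{Theorem}[subsection]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\inc}{\operatorname{in}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{Cobordism of knots on surfaces and linking numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Turaev's theorem that cobordant knots on surfaces have cobordant graded matrices. The proof rests on the vanishing of linking numbers in an abelian covering.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{tu}, Turaev attached to every knot in a thickened oriented surface a skew-symmetric integer matrix, its graded matrix. The main theorem of that paper \cite[Theorem 5.1.1]{tu} says that a cobordism of knots forces a cobordism of their graded matrices. It comes with a lower bound for the slice genus \cite[Lemma 5.2.1]{tu}, and it implies the cobordism invariance of the knot polynomials $u_+,u_-$ \cite[Theorem 2.3.1]{tu}.

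Our purpose is to give a simpler proof of these results in their full generality. The task is to pair off the crossings of knots that bound a surface $F\subset M\times\RR$, where $M$ is a 3-manifold. We obtain the pairs by counting. The surface $F$ lifts to the covering with group $H_1(M)/H_1(F)$, and the lift is disjoint from its translates. So the boundary of the lift has linking number zero with each of its translates. These linking numbers are the signed numbers of crossings in the non-zero classes of $H_1(M)/H_1(F)$. Each such class therefore contains equally many positive and negative crossings, and any matching of them will do.

In \cite{tu} the pairs are constructed geometrically, by a method going back to Carter \cite{ca} and developed in \cite{vs}. One makes the projection $F\to M$ generic, with double curves, triple points and branch points, and follows homology classes, orientations and signs along the double curves. A gluing inequality for fillings \cite[Lemma 4.1.1]{tu} is then used to pass from diagrams to knots. We need neither generic maps nor this inequality. We know of no other proof of the theorem on graded matrices; Boden, Chrisman and Gaudreau \cite{bcg} rely on \cite{tu} in extending it to virtual knots. For the affine index polynomial, which is equivalent to the pair $u_\pm$, Kauffman \cite{ka} gave a diagrammatic proof of concordance invariance using births, deaths and saddles.

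The tools used here are not new. The linking number of Section \ref{link} and its invariance properties are well known, see \cite{cks}, \cite{ct}, \cite[Section 4.1]{ch}. Linking numbers in coverings were used to obstruct concordance by Goldsmith \cite{go} and by Friedl, Nagel, Orson and Powell \cite{fnop}, and Schneiderman's self-linking invariants \cite{sch} are closely related. Lifts of $F$ to finite cyclic coverings appear, for another purpose, in \cite[Lemma 2.1.1]{tu}. The rank estimate in Section \ref{sg} is Turaev's. Our contribution is the observation that formula \eqref{key} can replace the whole analysis of double curves.

Section \ref{one} contains the definitions and one algebraic lemma. Section \ref{two} is the geometric part of the proof. The theorem is proved in Section \ref{three}, and Section \ref{four} contains two remarks. From \cite{tu} we assume nothing but the definitions.

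Manifolds are smooth and oriented, and may be non-compact or disconnected. Homology has integer coefficients. A surface bounded by a link is, as usual, embedded properly: it meets the boundary of the ambient manifold transversally and exactly along that link.

\section{Graded matrices and their genus}\label{one}

All the definitions in this section are those of \cite{tu}.

\subsection{Graded matrices}\label{gm}
We need only skew-symmetric graded matrices over $\ZZ$. Such a {\it graded matrix} $T=(G,s,b)$ consists of a finite set $G$, an element $s\in G$, a function $\sign:G-\{s\}\to\{\pm1\}$, and a skew-symmetric bilinear form $b:\ZZ G\times\ZZ G\to\ZZ$ on the lattice with basis $G$. Negating both $b$ and $\sign$ gives the graded matrix $-T$.

A vector $e\in\ZZ G$ is {\it null} if $b(e,\ZZ G)=0$. A {\it deletion} removes from $G-\{s\}$ either

(i) an element $g$ such that $g$ or $g-s$ is null, or

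(ii) two elements $g_1,g_2$ of opposite signs such that $g_1+g_2-s$ is null,

\noindent and restricts $b$ and $\sign$ to what remains. These are the moves $M_1,M_2,M_3$ of \cite{tu}. Applying deletions for as long as possible, we reach a {\it primitive} graded matrix $T_\bullet$. Clearly, $T$ and $-T$ admit the same deletions.

\subsection{Matrices of knots}\label{mk}
A {\it knot on a surface} $\Sigma$ is an oriented circle $K$ embedded in the interior of $\Sigma\times\RR$. Let $D$ be a diagram of $K$ on $\Sigma$ and let $x$ be a crossing of $D$. We put $\sign(x)=+1$ if the directions of the upper and the lower branch at $x$, in this order, form a positive basis, and $\sign(x)=-1$ otherwise. The point $x$ cuts $D$ into two loops. Let $D_x$ be the one leaving $x$ along the upper branch if $\sign(x)=+1$, and along the lower branch if $\sign(x)=-1$.

Let $G$ consist of a symbol $s$ and the signed crossings of $D$. Define a homomorphism $\alpha:\ZZ G\to H_1(\Sigma)$ by $\alpha(s)=[D]$ and $\alpha(x)=[D_x]$. The intersection numbers $b(v,w)=\alpha(v)\cdot\alpha(w)$ give a graded matrix $T(D)=(G,s,b)$. The {\it graded matrix of} $K$ is $T_\bullet(K)=T(D)_\bullet$. Up to isomorphism it depends neither on $D$ nor on the deletions. We do not use this fact, since our arguments apply to every choice.

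Let $K^*$ and $D^*$ be obtained from $K$ and $D$ by reversing the orientations of both the knot and the surface. This negates the signs of the crossings, the intersection form of $\Sigma$, and the classes $[D]$ and $[D_x]$. Hence
\begin{equation}\label{star}
T(D^*)=-T(D).
\end{equation}

\subsection{Fillings and the genus}\label{fill}
Let $T_i=(G_i,s_i,b_i)$, $i=1,\ldots,r$, be graded matrices. Put $G=\amalg_iG_i$ and give $\ZZ G$ the orthogonal sum $b=\oplus_ib_i$. Let $S\subset\ZZ G$ be the subgroup generated by $s_1,\ldots,s_r$, and put $\overline s=s_1+\cdots+s_r$ and $G^\circ=G-\{s_1,\ldots,s_r\}$.

A vector of $\ZZ G$ is {\it short} if modulo $S$ it is $0$, an element of $G^\circ$, or a sum of two elements of $G^\circ$ of opposite signs. A {\it filling} is a finite family of short vectors which includes $\overline s$ and in which every element of $G^\circ$ occurs in exactly one vector. Its {\it rank} is the rank of $b$ on the subgroup it generates. The {\it genus} $\sigma(T_1,\ldots,T_r)$ is half the least rank of a filling. Graded matrices $T_1,T_2$ are called {\it cobordant} when $\sigma(T_1,-T_2)=0$.

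\begin{lemma}\label{del}
A deletion in one of the $T_i$ does not change $\sigma(T_1,\ldots,T_r)$.
\end{lemma}

\begin{proof}
Let $e$ be the null vector of the deletion, that is, $g$, $g-s_i$ or $g_1+g_2-s_i$. It is null for $b$ as well. So $b$ has the same rank on $\Lambda$ and on $\Lambda+\ZZ e$ for every subgroup $\Lambda\subset\ZZ G$. In particular, adjoining $e$ to a filling of the new family gives a filling of the old family of the same rank.

Conversely, take a filling of the old family, generating a subgroup $\Lambda$. The deleted elements occur in one or two of its vectors. Let $\mu$ be the sum of these vectors, and replace them by the single vector $\mu-e$, in which no deleted element occurs. Modulo $S$, this vector is a sum of at most two elements of $G^\circ$. There are two only if the replaced vectors were $g_1+h_1$ and $g_2+h_2$ modulo $S$. In that case $h_1,h_2$ have opposite signs because $g_1,g_2$ do. Thus $\mu-e$ is short, and we have a filling of the new family. It lies in $\Lambda+\ZZ e$, so the rank has not increased.
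\end{proof}

\section{Crossings and coverings}\label{two}

\subsection{Linking numbers}\label{link}
Let $\Sigma$ be a surface and let $L,L'\subset\Sigma\times\RR$ be disjoint oriented links. We say that they have {\it transversal projections} if, whenever $p\in L$ and $p'\in L'$ project to the same point of $\Sigma$, the positive tangent vectors of $L$ at $p$ and of $L'$ at $p'$ project to a basis. Let $\lk(L,L')$ be the sum of the signs of these bases over those pairs $(p,p')$ in which $p$ is above $p'$.

\begin{lemma}\label{zero}
Let $N$ be a 3-manifold and let $L,L'\subset\partial N\times\RR$ be links with transversal projections. If they bound disjoint compact surfaces $F,F'\subset N\times\RR$, then $\lk(L,L')=0$.
\end{lemma}

\begin{proof}
Write $p+t$ for the result of raising a point $p\in N\times\RR$ by $t$. By compactness, $F'+\ell$ misses $F$ for some $\ell>0$. The map
$$F'\times[0,\ell]\to N\times\RR,\qquad (p',t)\mapsto p'+t,$$
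restricts on the boundary of its domain to a null-homologous 2-cycle. The intersection number of this cycle with the relative cycle $F$ is therefore zero.

The bottom $F'$ and the top $F'+\ell$ of the cycle miss $F$. Its side $L'\times[0,\ell]$ is mapped to $\partial N\times\RR$, where the Thom class of $F$ restricts, up to sign, to that of $L$. So the side has intersection number zero with $L$ in the 3-manifold $\partial N\times\RR$. The intersection points correspond to the pairs $(p,p')\in L\times L'$ with $p$ directly above $p'$. The local intersection number at such a point is the sign of the frame formed by the tangent vector of $L$, the tangent vector of $L'$, and the upward vector. This is the sign with which $(p,p')$ is counted in $\lk(L,L')$.
\end{proof}

\subsection{Pairing the crossings}\label{pairing}
Let $K_1,\ldots,K_r$ be knots on surfaces $\Sigma_1,\ldots,\Sigma_r$. We say that they {\it bound} a compact surface $F$ if there are a 3-manifold $M$ with $\amalg_i\Sigma_i\subset\partial M$ and an embedding $F\subset M\times\RR$ with $\partial F=\amalg_iK_i$, compatibly with all orientations.

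Fix such $M$ and $F$, and choose any diagram $D_i$ of each $K_i$. We may assume that $K_i$ projects onto $D_i$ with the given over/under data: attach a collar to $M$ and extend $F$ through it by the traces of isotopies of the knots. Let $\omega:F\to M$ be the projection and let $\inc:H_1(\partial M)\to H_1(M)$ be induced by inclusion.

\begin{lemma}\label{pair}
The crossings of $D_1,\ldots,D_r$ can be partitioned into singletons and pairs of opposite signs so that every part $X$ satisfies
\begin{equation}\label{part}
\sum_{x\in X}\inc[D_x]\in\omega_*H_1(F).
\end{equation}
\end{lemma}

\begin{proof}
Put $A=H_1(M)/\omega_*H_1(F)$. For a crossing $x$ of $D_i$, let $p_x$ and $q_x$ be the upper and the lower point of $K_i$ over $x$. The positively oriented arc of $K_i$ from $p_x$ to $q_x$ projects to a loop in $M$. Denote the class of this loop in $A$ by $c(x)$. The loop is $D_x$ if $x$ is positive, and the other half of $D_i$ if $x$ is negative. Since $D_i$ is trivial in $A$, we have
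\begin{equation}\label{cx}
c(x)=\sign(x)\,\inc[D_x]\quad\text{in }A.
\end{equation}

The projection $H_1(M)\to A$ defines a covering $N\to M$, possibly disconnected, with a free action of $A$ by deck transformations. A lift of a loop of class $a\in A$ that starts at $z\in N$ ends at $az$. We orient $N$ by lifting the orientation of $M$. All loops on $F$ are trivial in $A$, so $F$ lifts diffeomorphically to a surface $\widetilde F\subset N\times\RR$. We write $p\mapsto\widetilde p$ for this lift.

Fix $a\neq0$ in $A$. The surfaces $a\widetilde F$ and $\widetilde F$ are disjoint, because $a\widetilde p=\widetilde q$ would give $p=q$ and then $a=0$. We claim that their boundaries have transversal projections and that
\begin{equation}\label{key}
\lk(a\,\partial\widetilde F,\partial\widetilde F)=\sum_{x,\;c(x)=a}\sign(x).
\end{equation}
Indeed, suppose that $p,q\in\partial F$ and that $a\widetilde p$, $\widetilde q$ project to the same point of $N$. Then $\omega(p)=\omega(q)$, and $p\neq q$ because $a\ne0$. Hence $\{p,q\}=\{p_x,q_x\}$ for a crossing $x$, which gives transversality. The pair $(a\widetilde p,\widetilde q)$ is counted in the linking number exactly when $(p,q)=(p_x,q_x)$, and its sign is then $\sign(x)$. It remains to see which crossings $x$ occur. Lifting the arc from $p_x$ to $q_x$ to $\widetilde F$, we see that $\widetilde q_x$ and $c(x)\widetilde p_x$ project to the same point of $N$. As the action is free, $x$ occurs if and only if $c(x)=a$. This proves \eqref{key}.

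By Lemma \ref{zero}, the sum in \eqref{key} is zero. So for each $a\neq0$ we can match the positive crossings with $c(x)=a$ to the negative ones, and we do so arbitrarily. The crossings with $c(x)=0$ are left as singletons. Now \eqref{part} follows from \eqref{cx}.
\end{proof}

\section{Cobordant knots and their matrices}\label{three}

\subsection{The theorem}
Knots $K_1,K_2$ on surfaces are {\it cobordant} if $K_1,K_2^*$ bound an annulus in the sense of Section \ref{pairing}. This restates the definition in \cite[Section 2.1]{tu}.

\begin{theor}[Turaev]\label{main}
If $K_1$ is cobordant to $K_2$, then $T_\bullet(K_1)$ is cobordant to $T_\bullet(K_2)$.
\end{theor}

We deduce this in Section \ref{end} from an estimate valid for surfaces of any genus.

\subsection{The genus estimate}\label{sg}
The genus of a compact surface means the total genus of its components. The {\it slice genus} of a family of knots is the least genus of a surface they bound. The next lemma says that it is at least half the genus of their graded matrices.

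\begin{lemma}\label{genus}
If knots $K_1,\ldots,K_r$ with diagrams $D_1,\ldots,D_r$ bound a surface $F$ of genus $k$, then
$$\sigma(T_\bullet(K_1),\ldots,T_\bullet(K_r))=\sigma(T(D_1),\ldots,T(D_r))\leq2k.$$
\end{lemma}

\begin{proof}
The equality follows from Lemma \ref{del}. For the inequality, we use the notation of Section \ref{pairing} and that of Section \ref{fill} with $T_i=T(D_i)$. The homomorphisms of Section \ref{mk} combine into $\alpha:\ZZ G\to H_1(\partial M)$. Since the $\Sigma_i$ are disjoint, $b(v,w)=\alpha(v)\cdot\alpha(w)$ for all $v,w\in\ZZ G$. Put $\beta=\inc\circ\,\alpha$. The form $b$ vanishes on $\Ker\beta$ for the usual reason: if $v,w\in\Ker\beta$, then $\alpha(v)=\partial y$ for some $y\in H_2(M,\partial M)$, and $b(v,w)=\pm\,y\cdot\beta(w)=0$.

The boundary circles and $2k$ further loops generate $H_1(F)$. Hence
$$\omega_*H_1(F)=\beta(S)+H,$$
where $H\subset H_1(M)$ is generated by $2k$ elements. By \eqref{part}, for each part $X$ of the partition in Lemma \ref{pair} there is a vector $\lambda_X\in\sum_{x\in X}x+S$ with $\beta(\lambda_X)\in H$. Also $\beta(\overline s)=\omega_*[\partial F]=0$. So the $\lambda_X$ and $\overline s$ form a filling, and $\beta$ maps the subgroup $\Lambda$ generated by this filling into $H$.

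It follows that $b$ vanishes on a subspace of $\Lambda\otimes\QQ$ of codimension at most $2k$, namely $(\Lambda\cap\Ker\beta)\otimes\QQ$. Extend a basis of this subspace to a basis of $\Lambda\otimes\QQ$. All non-zero entries of the resulting matrix of $b$ lie in the union of at most $2k$ rows and at most $2k$ columns. The filling therefore has rank at most $4k$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}
Let $D_1,D_2$ be diagrams of $K_1,K_2$. By Lemma \ref{del}, formula \eqref{star}, and Lemma \ref{genus} with $k=0$,
$$\sigma(T_\bullet(K_1),-T_\bullet(K_2))=\sigma(T(D_1),-T(D_2))=\sigma(T(D_1),T(D_2^*))=0.$$
This is the assertion of the theorem. \qed

\subsection{The polynomials $u_\pm$}
For a crossing $x$ of a diagram $D$ of $K$, put $n(x)=\sign(x)\,[D_x]\cdot[D]$. The polynomials of \cite[Section 1.3]{tu} are
$$u_\pm(K)=\sum_{x,\;\pm n(x)>0}\sign(x)\,t^{|n(x)|}.$$

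\begin{corol}\label{poly}
If $K_1,\ldots,K_r$ bound a surface of genus $0$, then $\sum_iu_\pm(K_i)=0$. In particular, cobordant knots have the same $u_+$ and the same $u_-$.
\end{corol}

\begin{proof}
By Lemma \ref{genus}, the family $T(D_1),\ldots,T(D_r)$ has a filling of rank $0$. All its vectors are then orthogonal to $\overline s$. Observe that $b(S,\overline s)=0$ and that $b(x,\overline s)=\sign(x)\,n(x)$ for every crossing $x$. If a vector of the filling is $x$ modulo $S$, then $n(x)=0$, and $x$ contributes nothing to the sum. If it is $x+y$ modulo $S$, then $x,y$ have opposite signs and $n(x)=n(y)$, so their contributions cancel. The last assertion follows because $u_\pm(K^*)=-u_\pm(K)$ by \eqref{star}.
\end{proof}

\section{Remarks}\label{four}

\subsection{The zero class}
The restriction $a\neq0$ in the proof of Lemma \ref{pair} is necessary. A first Reidemeister move adds a single crossing with $c(x)=0$, so the signed number of such crossings can be arbitrary. This accounts for the singletons, which in \cite{tu} come from the branch points of $\omega$.

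\subsection{The gluing inequality}
Lemma \ref{del} implies \cite[Corollary 4.2.2]{tu}, which is derived there from the gluing inequality \cite[Lemma 4.1.1]{tu}. Our merging of two vectors into $\mu-e$ is a very simple instance of that gluing. The general inequality is also used in \cite{tu} to show that cobordism of graded matrices is transitive. That is a separate algebraic fact, which neither the statement nor the proof of Theorem \ref{main} requires.

\end{document}
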